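\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}

\title{A Short Proof of the Large Deviation Principle\\
for Stochastic Evolutionary Game Dynamics}
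\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Sandholm and Staudigl's sample path
large deviation principle for stochastic evolutionary game dynamics. The proof
lines the agents up by action and selects the revising agent by rank. The
cumulative action shares are then self-correcting, so that a single change of
measure makes the process follow any given path of finite cost, whatever that
path does at the boundary of the simplex. The path is neither perturbed nor
smoothed, and continuity of the running cost is not needed. The argument also
yields the uniform form of the principle, and it allows the limiting switch
probabilities to be merely continuous.
\end{abstract}

\section{Introduction}

In a stochastic evolutionary game dynamic, the members of a population of $N$
agents are called on one at a time to reconsider their actions. The shares of
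agents using each action form a Markov chain on a grid in the simplex. When $N$
is large, this chain is likely to stay near a solution of an ordinary
differential equation over any fixed horizon (\citet{Kur70}, \citet{BW03}).
Over longer horizons its rare departures from such solutions become decisive,
since they govern escape from equilibria and long run equilibrium selection
(\citet{KMR93}, \citet{You93}, \citet{FW98}).

\citet{SS18} (henceforth SS) quantify these departures. Their main theorem is a
\emph{sample path large deviation principle}. It says that the probability of
following a path decays exponentially in $N$, at a rate obtained by integrating
a running cost along the path. The difficult half of the theorem is the lower
bound, and the difficulty comes from the boundary of the simplex. As an action
becomes rare, the chance that one of its users is called on vanishes. The
running cost is therefore unbounded, and it can be discontinuous even where it
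is finite. SS use the weak convergence method of \citet{DE97}, together with
three approximation results. They prove a face-by-face continuity theorem for
the running cost, they push paths into the interior of the simplex at small
extra cost, and they replace interior paths with piecewise affine ones.%
\footnote{See Sections 5.1 and 6, Section 7, and Section 9.2 of SS,
respectively. Our references to SS use the numbering of the arXiv version.}

This paper proves the theorem without these three results and without the weak
convergence method. Line the agents up in order of their actions, so that
choosing a revising agent amounts to choosing a rank in $(0,1]$. To steer the
population along a path $\phi$, we draw the ranks and the new actions
independently across periods, from the distributions that would be optimal if
the state were exactly on $\phi$. Errors then correct themselves. If the first
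$i$ actions have too many users, these users fill a longer initial segment of
the line, and so are called on at least as often as planned. This observation
gives a deterministic error bound (Lemma \ref{lem:track}) that takes a few
lines to prove and makes no distinction between interior and boundary states.
What remains is a law of large numbers for independent random variables and a
computation of relative entropy.

Transition rates that vanish at a boundary have been handled in three main ways
in earlier work. The first is to move the path away from the boundary. Besides
SS, this is the route of \citet{DNW04} in discrete time, and of \citet{SW05},
\citet{DRW16}, and \citet{AAPR22} in continuous time.%
\footnote{Discrete-time chains with singular boundary behavior are also studied
by \citet{BG99}.}
The second, used by \citet{Leo95} and \citet{BS12}, starts from Sanov's theorem
for the trajectories of $N$ independent particles and introduces the
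interaction by a change of measure. It does not apply directly here, since
agents who revise one per period are not independent even when their choice
probabilities are constant. The third is that of \citet{Kra16}, who proves a
comparison principle for a Hamilton--Jacobi equation and then applies the
theory of \citet{FK06}. His continuous-time result allows merely continuous
rates, and it too relies on monotonicity, in the form of a hypothesis on the
rates near the boundary. Several of these papers cover degeneracies that our
argument does not.

Closest in spirit to our lower bound is the work of \citet{BBDW19} on
exploration processes for random graphs. They change the law of the noise that
drives the process, and they perturb the control so that the controlled limit
equation has the target path as its unique solution. Here the ordering of the
agents makes any perturbation unnecessary. Selection by rank is the classical
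quantile coupling (see \citet{Lin92}), and deducing a lower bound from a law of
large numbers and an entropy estimate is a standard technique (see
\citet{KL99}). Our upper bound is the usual exponential martingale argument
(compare \citet{DEW91}). What we believe to be new is the use of the quantile
coupling to dispense with boundary analysis. The proofs below invoke no result
from SS and no theorem of large deviations theory.

\section{The Model}

\subsection{The evolutionary process}

Each of $N$ agents uses an action from $\A=\{1,\ldots,n\}$. Let
$X=\{x\in\R^n_+\colon\sum_i x_i=1\}$ be the simplex, with vertices
$e_1,\ldots,e_n$, and let $\X^N=X\cap\frac1N\mathbb{Z}^n$ be the set of
\emph{population states}. We write $|\cdot|$ for the $\ell^1$ norm and
$\R^n_0=\{z\in\R^n\colon\sum_i z_i=0\}$ for the tangent space of $X$.

In each period one agent is drawn uniformly at random. If the state is $x$ and
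this agent uses action $i$, she adopts action $j$ with the \emph{switch
probability} $\sigma^N_{ij}(x)\ge0$, where $\sum_j\sigma^N_{ij}(x)=1$. This
defines a Markov chain $\XX^N=\{X^N_k\}_{k\ge0}$ on $\X^N$ with
\[
X^N_{k+1}=X^N_k+\tfrac1N\zeta^N_{k+1}.
\]
Given $X^N_k=x$, the increment $\zeta^N_{k+1}$ equals $e_j-e_i$, where the pair
$(i,j)$ is drawn with probability $x_i\sigma^N_{ij}(x)$. We write $\PP_x$ and
$\EE_x$ when the chain starts at $x$. A period lasts $\frac1N$ units of time,
so the piecewise affine interpolation of the chain is
\[
\hat X^N_t=X^N_k+(Nt-k)(X^N_{k+1}-X^N_k)
\quad\text{for }t\in[\tfrac kN,\tfrac{k+1}N].
\]

\subsection{Assumptions}

We suppose that there are a continuous function
$\sigma\colon X\to\R^{n\times n}_+$ and a constant $\varsigma>0$ such that
\begin{gather}
\eps_N\equiv\max_{x\in\X^N}\max_{i,j\in\A}
|\sigma^N_{ij}(x)-\sigma_{ij}(x)|\to0\text{ as }N\to\infty,
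\text{ and}\label{eq:A1}\\
\sigma_{ij}(x)\ge\varsigma\text{ for all }x\in X\text{ and }i,j\in\A.
\label{eq:A2}
\end{gather}
These are the assumptions of SS, except that SS require $\sigma$ to be
Lipschitz continuous. They imply that each row of $\sigma(x)$ sums to one.
Throughout, we take $N$ large enough that $\sigma^N_{ij}\ge\varsigma/2$.

\begin{example}
Under logit choice with noise level $\eta>0$ in a game with payoff function
$F^N\colon\X^N\to\R^n$, the probability $\sigma^N_{ij}(x)$ is proportional to
$\exp(F^N_j(x)/\eta)$. Both assumptions hold if $F^N$ converges uniformly to a
continuous function on $X$.
\end{example}

\section{Sample Path Large Deviations}\label{sec:LD}

\subsection{The Cram\'er transform and relative entropy}

Let $\Delta$ be the set of probability distributions on $\A\times\A$, and define
$p(x)\in\Delta$ by $p_{ij}(x)=x_i\sigma_{ij}(x)$. The \emph{running cost} is the
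Cram\'er transform of the limiting law of an increment: for $x\in X$ and
$z\in\R^n_0$,
\begin{equation}\label{eq:L}
L(x,z)=\sup_{u\in\R^n_0}\bigl(\langle u,z\rangle-H(x,u)\bigr),
\text{ where }H(x,u)=\log\sum_{i,j}p_{ij}(x)\,\mathrm{e}^{u_j-u_i}.
\end{equation}
The function $H$ is continuous, with $H(x,0)=0$ and
$\log\varsigma\le H(x,u)\le\max_{i,j}(u_j-u_i)$. Hence $L$ is nonnegative and
lower semicontinuous, and $L(x,0)\le\log(1/\varsigma)$. Also, by the separating
hyperplane theorem, $L(x,z)$ is infinite unless $z$ is a convex combination of
the vectors $e_j-e_i$. In particular,
\begin{equation}\label{eq:speed}
L(x,z)<\infty\text{ implies that }|z|\le2.
\end{equation}

The \emph{relative entropy} of probability measures $Q$ and $P$ is
$R(Q\|P)=\int\log\frac{\dif Q}{\dif P}\,\dif Q$ if $Q\ll P$, and is infinite
otherwise. For $q\in\Delta$, let $m(q)=\sum_{i,j}q_{ij}(e_j-e_i)$ be the mean
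increment under $q$. The next lemma is a form of the familiar entropy
representation of $L$ (compare \citet[Lemma 6.2.3]{DE97}).

\begin{lemma}\label{lem:entropy}
There is a Borel map $q^*\colon\{(x,z)\colon L(x,z)<\infty\}\to\Delta$ such that
\[
m(q^*(x,z))=z\quad\text{and}\quad R(q^*(x,z)\|p(x))=L(x,z).
\]
\end{lemma}

\subsection{Path costs}

Fix $T\in(0,\infty)$, and let $\cC[0,T]$ be the space of continuous paths
$\phi\colon[0,T]\to X$ with the supremum norm. The \emph{cost} of a path is
\[
c_{x,T}(\phi)=
\begin{cases}
\int_0^T L(\phi_t,\dot\phi_t)\,\dif t
&\text{if $\phi$ is absolutely continuous and $\phi_0=x$,}\\
\infty&\text{otherwise.}
\end{cases}
\]
Let $\cL\subset\cC[0,T]$ be the set of $2$-Lipschitz paths, which is compact by
the Arzel\`a--Ascoli theorem. It contains every sample path of
$\hat\XX^N_{[0,T]}=\{\hat X^N_t\}_{t\in[0,T]}$, and by \eqref{eq:speed} it
contains every path of finite cost.

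The supremum in \eqref{eq:L} can be taken outside the integral. Let $\cU$ be
the set of continuously differentiable functions $u\colon[0,T]\to\R^n_0$, and
for $\phi\in\cL$ define
\begin{equation}\label{eq:G}
G_u(\phi)=\int_0^T\bigl(\langle u_t,\dot\phi_t\rangle-H(\phi_t,u_t)\bigr)\,\dif t.
\end{equation}

\begin{lemma}\label{lem:dual}
For each $u\in\cU$, the function $G_u$ is continuous on $\cL$. If $\phi\in\cL$
and $\phi_0=x$, then $c_{x,T}(\phi)=\sup_{u\in\cU}G_u(\phi)$.
\end{lemma}

Lemmas \ref{lem:entropy} and \ref{lem:dual} are routine, and we prove them in
Section \ref{sec:aux}. The second shows at once that $c_{x,T}$ is a good rate
function, uniformly in $x$ (SS, Propositions 3.2 and 3.4).

\begin{proposition}
If $K\subseteq X$ is compact and $b<\infty$, then
$\bigcup_{x\in K}\{\phi\colon c_{x,T}(\phi)\le b\}$ is compact.
\end{proposition}

\begin{proof}
This set equals
$\{\phi\in\cL\colon\phi_0\in K\text{ and }G_u(\phi)\le b\text{ for all }u\in\cU\}$,
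which is a closed subset of $\cL$.
\end{proof}

\subsection{The large deviation principle}

The following result is the main theorem of SS (their Theorem 3.3).

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A1} and \eqref{eq:A2}, and let $x^N\in\X^N$ converge to
$x\in X$. For every Borel set $\Phi\subseteq\cC[0,T]$,
\begin{subequations}
\begin{gather}
\limsup_{N\to\infty}\frac1N\log\PP_{x^N}\bigl(\hat\XX^N_{[0,T]}\in\Phi\bigr)
\le-\inf_{\phi\in\cl(\Phi)}c_{x,T}(\phi),\text{ and}\label{eq:upper}\\
\liminf_{N\to\infty}\frac1N\log\PP_{x^N}\bigl(\hat\XX^N_{[0,T]}\in\Phi\bigr)
\ge-\inf_{\phi\in\Int(\Phi)}c_{x,T}(\phi).\label{eq:lower}
\end{gather}
\end{subequations}
\end{theorem}

\subsection{Uniform bounds}

As SS observe, a compactness argument makes these bounds uniform in the initial
condition (their Theorem 3.5). We read a supremum of probabilities over the
empty set as $0$, and an infimum as $1$.

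\begin{corollary}
For every compact $K\subseteq X$ and every Borel set $\Phi\subseteq\cC[0,T]$,
\begin{gather*}
\limsup_{N\to\infty}\frac1N\log\sup_{y\in K\cap\X^N}
\PP_y\bigl(\hat\XX^N_{[0,T]}\in\Phi\bigr)
\le-\inf_{x\in K}\,\inf_{\phi\in\cl(\Phi)}c_{x,T}(\phi),\text{ and}\\
\liminf_{N\to\infty}\frac1N\log\inf_{y\in K\cap\X^N}
\PP_y\bigl(\hat\XX^N_{[0,T]}\in\Phi\bigr)
\ge-\sup_{x\in K}\,\inf_{\phi\in\Int(\Phi)}c_{x,T}(\phi).
\end{gather*}
\end{corollary}

\begin{proof}
If either bound fails, it fails along a subsequence of initial states
$x^N\in K\cap\X^N$, which we may assume converges to some $x\in K$. For the
remaining $N$, let $x^N$ be a point of $\X^N$ nearest to $x$. The resulting
sequence contradicts Theorem \ref{thm:main}.
\end{proof}

\section{Analysis}\label{sec:analysis}

Section \ref{sec:rank} introduces selection by rank and proves the
deterministic estimate on which the lower bound rests. Section \ref{sec:upper}
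proves the upper bound, and Section \ref{sec:lower} the lower bound.
Throughout, $M=\lceil NT\rceil$ is the number of periods needed to determine
$\hat\XX^N_{[0,T]}$, so that $T\le M/N<T+\frac1N$.

\subsection{Selecting agents by rank}\label{sec:rank}

For $y\in\R^n$, let $S_i(y)=y_1+\cdots+y_i$, with $S_0(y)=0$, and let
$\|y\|=\max_i|S_i(y)|$. This norm satisfies $\|y\|\le|y|\le2n\|y\|$. If
$y\in X$, the intervals
\[
B_i(y)=(S_{i-1}(y),S_i(y)],\quad i\in\A,
\]
have lengths $y_i$ and partition $(0,1]$. For a \emph{rank} $r\in(0,1]$, let
$a(y,r)$ be the action $i$ for which $r\in B_i(y)$. This action is always in use
at $y$. Since $a(y,r)\le i$ exactly when $r\le S_i(y)$, we have
\begin{equation}\label{eq:mono}
S_i(e_{a(y,r)})=\one\{r\le S_i(y)\}.
\end{equation}
The right-hand side depends on $y$ only through $S_i(y)$, and it is
nondecreasing in this quantity.

The next lemma compares two sequences that are driven by the same ranks and the
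same new actions. The first reads the revising agent's old action from its own
state, while the second reads it from a target state $\psi_k$. If the second
sequence stays near the targets, then so does the first.

\begin{lemma}\label{lem:track}
Let $r_k\in(0,1]$, $j_k\in\A$, and $\psi_k\in X$ be given for $0\le k<M$.
Starting from $y_0=w_0\in\X^N$, define $y_k\in\X^N$ and $w_k\in\R^n$ by
\[
y_{k+1}=y_k+\tfrac1N\bigl(e_{j_k}-e_{a(y_k,r_k)}\bigr)
\quad\text{and}\quad
w_{k+1}=w_k+\tfrac1N\bigl(e_{j_k}-e_{a(\psi_k,r_k)}\bigr).
\]
Then $\max_{k\le M}\|y_k-w_k\|\le\max_{k<M}\|w_k-\psi_k\|+\frac1N$.
\end{lemma}

\begin{proof}
Let $\eps=\max_{k<M}\|w_k-\psi_k\|$. Fix $i$ and put $d_k=S_i(y_k)-S_i(w_k)$,
so that $d_0=0$. By \eqref{eq:mono},
\[
d_{k+1}-d_k=\tfrac1N\bigl(\one\{r_k\le S_i(\psi_k)\}-\one\{r_k\le S_i(y_k)\}\bigr).
\]
If $d_k>\eps$, then $S_i(y_k)>S_i(w_k)+\eps\ge S_i(\psi_k)$, and so
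$d_{k+1}\le d_k$. If $d_k\le\eps$, then $d_{k+1}\le\eps+\frac1N$. By induction,
$d_k\le\eps+\frac1N$ for all $k\le M$. In the same way, $d_k<-\eps$ implies that
$d_{k+1}\ge d_k$, so that $d_k\ge-\eps-\frac1N$ for all $k\le M$.
\end{proof}

\subsection{Proof of the upper bound}\label{sec:upper}

Define $H^N$ as $H$ is defined in \eqref{eq:L}, but with $\sigma^N$ in place of
$\sigma$. For $u\in\cU$, let
\[
G^N_u=\frac1N\sum_{k<M}
\bigl(\langle u_{k/N},\zeta^N_{k+1}\rangle-H^N(X^N_k,u_{k/N})\bigr).
\]
Successive conditioning shows that $\EE_{x^N}\exp(NG^N_u)=1$.

By \eqref{eq:A1} and \eqref{eq:A2}, the ratios $\sigma^N_{ij}/\sigma_{ij}$ tend
to $1$ uniformly, so $H^N-H$ tends to $0$ uniformly. On
$(\frac kN,\frac{k+1}N)$, the interpolated path has derivative $\zeta^N_{k+1}$
and stays within $\frac2N$ of $X^N_k$. Since $u$ and $H$ are bounded and
uniformly continuous on compact sets, there are therefore constants
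$\gamma_N\to0$, depending on $u$, such that
$|G^N_u-G_u(\hat\XX^N_{[0,T]})|\le\gamma_N$ on every sample path. By Markov's
inequality,
\begin{equation}\label{eq:chernoff}
\PP_{x^N}\bigl(G_u(\hat\XX^N_{[0,T]})>b\bigr)\le\exp(-N(b-\gamma_N))
\quad\text{for all }b\in\R.
\end{equation}

Now fix a real number $b<\inf_{\phi\in\cl(\Phi)}c_{x,T}(\phi)$. By Lemma
\ref{lem:dual}, the compact set $\cl(\Phi)\cap\cL$ is covered by the relatively
open sets
\[
\{\phi\in\cL\colon|\phi_0-x|>\delta\},\ \delta>0,
\quad\text{and}\quad
\{\phi\in\cL\colon G_u(\phi)>b\},\ u\in\cU.
\]
Choose a finite subcover. Its sets of the first kind have probability zero once
$N$ is large, and those of the second kind satisfy \eqref{eq:chernoff}. Thus
the left-hand side of \eqref{eq:upper} is at most $-b$. Letting $b$ increase to
the infimum proves \eqref{eq:upper}. \qed

\subsection{Proof of the lower bound}\label{sec:lower}

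Fix $\phi\in\Int(\Phi)$ with $c_{x,T}(\phi)<\infty$. It suffices to show that
the left-hand side of \eqref{eq:lower} is at least $-c_{x,T}(\phi)$.

Put $\phi_t=\phi_T$ for $t>T$, and write $\phi_{t,i}$ for the $i$th component of
$\phi_t$. Set $\dot\phi_t=0$ on the null set of times at which the derivative
does not exist or has infinite running cost. By Lemma \ref{lem:entropy},
$q(t)=q^*(\phi_t,\dot\phi_t)$ is then a Borel function of $t\ge0$ satisfying
\begin{equation}\label{eq:q}
m(q(t))=\dot\phi_t\quad\text{and}\quad
R(q(t)\|p(\phi_t))=L(\phi_t,\dot\phi_t)<\infty.
\end{equation}
In particular, $q_{ij}(t)=0$ whenever $\phi_{t,i}=0$.

\medskip
\noindent\emph{Step 1: The change of measure.}
Consider the space of sequences $(\tau_k,U_k,J_k)_{0\le k<M}$, where
$\tau_k\in[\frac kN,\frac{k+1}N)$ is a time, $U_k\in(0,1]$ is a rank, and
$J_k\in\A$ is a new action. On this space, set $Y_0=x^N$ and
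\[
A_k=a(Y_k,U_k),\qquad I_k=a(\phi_{\tau_k},U_k),\qquad
Y_{k+1}=Y_k+\tfrac1N(e_{J_k}-e_{A_k}).
\]
Thus $A_k$ is the revising agent's old action, and $I_k$ is the action she
would have had if the state were $\phi_{\tau_k}$. Let
$\hat\YY=\{\hat Y_t\}_{t\in[0,T]}$ be the piecewise affine interpolation of
$\{Y_k\}$.

We define two probability measures on this space. Under $P^N$, given the
earlier coordinates, $\tau_k$ and $U_k$ are independent and uniform, and then
$J_k=j$ with probability $\sigma^N_{A_kj}(Y_k)$. Since $B_i(y)$ has length
$y_i$, the law of $\hat\YY$ under $P^N$ is that of $\hat\XX^N_{[0,T]}$ under
$\PP_{x^N}$.

Under $Q^N$, the triples $(\tau_k,U_k,J_k)$ are independent. To generate the
$k$th triple, draw $\tau_k$ uniformly, draw a pair $(i,j)$ from $q(\tau_k)$,
draw $U_k$ uniformly from $B_i(\phi_{\tau_k})$, and set $J_k=j$. This interval
is nonempty by the remark after \eqref{eq:q}, and by construction $I_k=i$.

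With respect to the product of the uniform distributions on times and ranks and
counting measure on actions, $P^N$ has density
$\prod_k\sigma^N_{A_kJ_k}(Y_k)>0$, and $Q^N$ has density
$\prod_k q_{I_kJ_k}(\tau_k)/\phi_{\tau_k,I_k}$. Therefore, $Q^N$-almost surely,
\begin{equation}\label{eq:LR}
\log\frac{\dif Q^N}{\dif P^N}
=\sum_{k<M}\log\frac{q_{I_kJ_k}(\tau_k)}{p_{I_kJ_k}(\phi_{\tau_k})}
+\sum_{k<M}\log\frac{\sigma_{I_kJ_k}(\phi_{\tau_k})}{\sigma^N_{A_kJ_k}(Y_k)}.
\end{equation}
In Steps 2--4, all probabilities and expectations are taken under $Q^N$.

\medskip
\noindent\emph{Step 2: The process follows $\phi$.}
Let $W_k=x^N+\frac1N\sum_{l<k}(e_{J_l}-e_{I_l})$. By \eqref{eq:q},
\[
\EE W_k=x^N+\int_0^{k/N}m(q(t))\,\dif t=\phi_{k/N}+(x^N-x).
\]
Each component of $\{W_k\}$ has independent increments of size at most
$\frac1N$, so its variance at time $M$ is at most $M/N^2\to0$. By Kolmogorov's
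maximal inequality, $\max_{k\le M}|W_k-\phi_{k/N}|\to0$ in probability. Since
$|\phi_{\tau_k}-\phi_{k/N}|\le\frac2N$, applying Lemma \ref{lem:track} with
$(r_k,j_k,\psi_k)=(U_k,J_k,\phi_{\tau_k})$ shows that
\begin{equation}\label{eq:D}
D^N\equiv\max_{k<M}\|Y_k-\phi_{\tau_k}\|
\le2\max_{k<M}\|W_k-\phi_{\tau_k}\|+\tfrac1N\to0\text{ in probability.}
\end{equation}
Both $\hat\YY$ and $\phi$ are $2$-Lipschitz, so
$\sup_{t\le T}|\hat Y_t-\phi_t|\le2nD^N+\frac4N$. As $\phi\in\Int(\Phi)$, it
follows that
\begin{equation}\label{eq:LLN}
Q^N(\hat\YY\in\Phi)\to1.
\end{equation}

\medskip
\noindent\emph{Step 3: The actions $A_k$ and $I_k$ rarely differ.}
Fix $\delta>0$. If $A_k\ne I_k$, then $U_k$ lies in $B_{I_k}(\phi_{\tau_k})$ but
not in $B_{I_k}(Y_k)$. So either $D^N>\delta$, or $U_k$ is within $\delta$ of an
endpoint of $B_{I_k}(\phi_{\tau_k})$. Given $\tau_k=t$, the latter event has
probability
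\[
g_\delta(t)=\sum_{i\colon\phi_{t,i}>0}\ \sum_j
q_{ij}(t)\min\{1,2\delta/\phi_{t,i}\}.
\]
Hence
\[
\frac1N\sum_{k<M}Q^N(A_k\ne I_k)
\le(T+1)\,Q^N(D^N>\delta)+\int_0^{T+1}g_\delta(t)\,\dif t.
\]
The first term on the right vanishes as $N\to\infty$, by \eqref{eq:D}. The
second does not depend on $N$, and it vanishes as $\delta\to0$, because
$0\le g_\delta\le1$ and $g_\delta(t)\to0$ for each $t$. Thus
\begin{equation}\label{eq:mismatch}
\frac1N\sum_{k<M}Q^N(A_k\ne I_k)\to0.
\end{equation}

\medskip
\noindent\emph{Step 4: The relative entropy.}
By \eqref{eq:q}, the $k$th term of the first sum in \eqref{eq:LR} has
conditional expectation $L(\phi_t,\dot\phi_t)$ given $\tau_k=t$.%
\footnote{Since $s\log s\ge-1$, the negative part of this term has conditional
expectation at most $1$. This justifies integrating over $t$.}
The expectation of this sum, divided by $N$, is therefore
\[
\int_0^{M/N}L(\phi_t,\dot\phi_t)\,\dif t
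=c_{x,T}(\phi)+\bigl(\tfrac MN-T\bigr)L(\phi_T,0)\to c_{x,T}(\phi).
\]
For the second sum, let $\omega(\delta)$ be the largest value of
$|\sigma_{ij}(y)-\sigma_{ij}(y')|$ over all $i,j\in\A$ and all $y,y'\in X$ with
$\|y-y'\|\le\delta$. Then $\omega\le1$, and $\omega(\delta)\to0$ as
$\delta\to0$. All switch probabilities lie in $[\varsigma/2,1]$, where the
logarithm has Lipschitz constant $2/\varsigma$. So the $k$th term of the second
sum has absolute value at most
\[
\tfrac2\varsigma\bigl(\one\{A_k\ne I_k\}+\omega(D^N)+\eps_N\bigr).
\]
By \eqref{eq:mismatch}, \eqref{eq:D}, and \eqref{eq:A1}, the expectation of the
second sum is $o(N)$. We have shown that
\begin{equation}\label{eq:cost}
\tfrac1N R(Q^N\|P^N)\to c_{x,T}(\phi).
\end{equation}

\medskip
\noindent\emph{Step 5: Conclusion.}
Let $E=\{\hat\YY\in\Phi\}$. Applying Jensen's inequality on $E$ and on its
complement gives
\begin{align*}
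R(Q^N\|P^N)
&\ge Q^N(E)\log\frac{Q^N(E)}{P^N(E)}+Q^N(E^c)\log\frac{Q^N(E^c)}{P^N(E^c)}\\
&\ge-\log2-Q^N(E)\log P^N(E).
\end{align*}
Rearranging and using \eqref{eq:LLN} and \eqref{eq:cost}, we obtain
\[
\frac1N\log\PP_{x^N}\bigl(\hat\XX^N_{[0,T]}\in\Phi\bigr)=\frac1N\log P^N(E)
\ge-\frac{R(Q^N\|P^N)+\log2}{N\,Q^N(E)}\to-c_{x,T}(\phi).
\]
This proves \eqref{eq:lower}, and with it Theorem \ref{thm:main}. \qed

\begin{example}
To see what monotonicity contributes, let $T=1$ and $\phi_t=(1-t)e_1+te_2$, so
that action $1$ dies out at full speed. For $t<1$ we have $q_{12}(t)=1$, and
the running cost $-\log((1-t)\sigma_{12}(\phi_t))$ is unbounded but integrable.
Under $Q^N$, the rank drawn at time $t$ is uniform on $(0,1-t]$, so the drift of
the first component at state $y$ is $-\min\{1,y_1/(1-t)\}$. The Lipschitz
constant of this drift is $1/(1-t)$, which is not integrable on $[0,1]$, so the
usual Gronwall estimate is unavailable on that interval. But the drift is
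nonincreasing in $y_1$, and this is the property that Lemma \ref{lem:track}
exploits.
\end{example}

\section{Proofs of Auxiliary Results}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:entropy}}

We use two elementary properties of
$R(q\|p)=\sum_{i,j}q_{ij}\log(q_{ij}/p_{ij})$: it is jointly lower
semicontinuous on $\Delta\times\Delta$, and it is strictly convex in $q$ where
it is finite.

Fix $(x,z)$ with $L(x,z)<\infty$, and write $p=p(x)$. If $m(q)=z$ and $q\ll p$,
then for every $u\in\R^n_0$, Jensen's inequality gives
\[
\langle u,z\rangle-R(q\|p)
=\sum_{(i,j)\colon q_{ij}>0}q_{ij}\log\frac{p_{ij}\,\mathrm{e}^{u_j-u_i}}{q_{ij}}
\le H(x,u).
\]
Hence $R(q\|p)\ge L(x,z)$ whenever $m(q)=z$.

To show that this bound is attained, let $\eps>0$, and let $u^\eps$ maximize
\[
\langle u,z\rangle-H(x,u)-\tfrac\eps2\langle u,u\rangle
\]
over $\R^n_0$. This function vanishes at $0$ and is at most
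$L(x,z)-\frac\eps2\langle u,u\rangle$. So a maximizer exists and satisfies
$\frac\eps2\langle u^\eps,u^\eps\rangle\le L(x,z)$, which implies that
$\eps u^\eps\to0$ as $\eps\to0$. Define $q^\eps\in\Delta$ by
$q^\eps_{ij}=p_{ij}\exp(u^\eps_j-u^\eps_i-H(x,u^\eps))$. The first order
condition for $u^\eps$ is $m(q^\eps)=z-\eps u^\eps$, and so
\[
R(q^\eps\|p)=\langle u^\eps,z-\eps u^\eps\rangle-H(x,u^\eps)\le L(x,z).
\]
Any limit point $q$ of $q^\eps$ as $\eps\to0$ thus satisfies
\begin{equation}\label{eq:char}
m(q)=z\quad\text{and}\quad R(q\|p(x))\le L(x,z).
\end{equation}
By the previous paragraph the inequality is an equality, and by strict
convexity only one $q$ satisfies \eqref{eq:char}. Call it $q^*(x,z)$.

Finally, suppose that $(x^l,z^l,L(x^l,z^l))\to(x,z,L(x,z))$. By lower
semicontinuity, every limit point of $q^*(x^l,z^l)$ satisfies \eqref{eq:char},
and so equals $q^*(x,z)$. Thus $q^*$ is the composition of the Borel map
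$(x,z)\mapsto(x,z,L(x,z))$ with a continuous function on the range of that map.
It is therefore Borel. \qed

\subsection{Proof of Lemma \ref{lem:dual}}

The continuity of $G_u$ follows from that of $H$ and from the identity
\[
\int_0^T\langle u_t,\dot\phi_t\rangle\,\dif t
=\langle u_T,\phi_T\rangle-\langle u_0,\phi_0\rangle
-\int_0^T\langle\dot u_t,\phi_t\rangle\,\dif t.
\]

Let $\phi\in\cL$ start at $x$. Definition \eqref{eq:L} gives
$G_u(\phi)\le c_{x,T}(\phi)$ for all $u\in\cU$. For the reverse inequality, let
$v^1=0,v^2,v^3,\ldots$ be dense in $\R^n_0$, and let $u^l_t$ be the first
maximizer of $\langle v,\dot\phi_t\rangle-H(\phi_t,v)$ among $v^1,\ldots,v^l$.
Each $u^l$ is bounded and measurable, so \eqref{eq:G} defines $G_{u^l}(\phi)$.
The maximized values are nonnegative and increase to $L(\phi_t,\dot\phi_t)$, so
$G_{u^l}(\phi)\to c_{x,T}(\phi)$ by monotone convergence. Since
$|\dot\phi_t|\le2$ and $H(y,\cdot)$ is $1$-Lipschitz for each $y\in X$,
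\[
|G_u(\phi)-G_{u^l}(\phi)|\le3\int_0^T|u_t-u^l_t|\,\dif t.
\]
As $\cU$ is dense in $L^1([0,T];\R^n_0)$, it follows that
$\sup_{u\in\cU}G_u(\phi)\ge G_{u^l}(\phi)$ for every $l$. Letting $l\to\infty$
completes the proof. \qed

\end{document}
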